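# A SHORT PROOF THAT ANTISYMMETRIC DRIFTS ACCELERATE DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Let $\pi$ be a probability density on $\mathbb R^d$ proportional to $e^{-U}$. If a vector field $C$ is divergence free with weight $\pi$, then $\pi$ is an equilibrium of

$$dX(t)=\bigl(-\nabla U(X(t))+C(X(t))\bigr)\,dt+\sqrt2\,dW(t).$$

Write $\lambda(C)$ for the supremum of the real parts of the nonzero spectrum of the generator in $L^2(\pi)$. Hwang, Hwang-Ma and Sheu proved that $\lambda(C)\le\lambda(0)$, and characterized equality when $\lambda(0)$ is an isolated eigenvalue of finite multiplicity. We give a short proof of their theorem under the same hypotheses. Their analysis of the point, continuous and residual spectra is replaced by one observation: after rescaling, every orbit of the semigroup passes close to the first eigenspace of the reversible generator. The argument also proves the stronger form of the theorem that they conjectured, and applies directly to the $L^2$ decay exponent.

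**1. Introduction.** A density $\pi\propto e^{-U}$ on $\mathbb R^d$ can be sampled approximately by running a diffusion that has $\pi$ as its equilibrium. One such family is

$$dX(t)=-\nabla U(X(t))\,dt+C(X(t))\,dt+\sqrt2\,dW(t),\tag{1}$$

where $W$ is a Brownian motion and $\operatorname{div}(Ce^{-U})=0$. The choice $C=0$ gives the reversible Langevin diffusion. The question is whether the other choices converge faster.

The Gaussian case was studied in Hwang, Hwang-Ma and Sheu (1993) and in Lelièvre, Nier and Pavliotis (2013). The general answer is Theorem 1 of Hwang, Hwang-Ma and Sheu (2005), cited below as HHS. It says that the drift $C$ never worsens the spectral gap, and it identifies the drifts that fail to improve it. The first assertion follows from a differential inequality, which Rey-Bellet and Spiliopoulos (2016) extended to general Markov processes.

The difficulty is in the second assertion. The generator need not have compact resolvent, so its gap need not a priori be attained at an eigenvalue. HHS exclude continuous spectrum near the critical line, extract a limit of eigenfunctions, and treat the residual spectrum through the adjoint. We know of no other proof under their hypotheses. Among related works, Franke, Hwang, Pai and Sheu (2010) study large drifts on compact manifolds, where the resolvent is compact. Achleitner, Arnold, Mehrmann and Nigsch (2023) relate invariant subspaces and Kalman-type conditions to exponential decay for bounded generators.

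Our proof starts from the differential inequality of HHS and keeps a term that they discard. Two older ideas are then used. The first is that an orbit either dissipates quickly or comes near the lowest modes, as in Constantin, Kiselev, Ryzhik and Zlatoš (2008). The second is that an orbit of constant norm stays where the dissipation vanishes. This underlies the invariance principle of LaSalle (1960) and its versions for contraction semigroups [Benchimol (1978)].

We now fix the setting. Let $T(t)$ be the semigroup of (1) in the complex space $L^2(\pi)$, let $L_C$ be its generator, and put $L=L_0$. The norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Domains are denoted by $D(\cdot)$, and $\varepsilon$ is the closure of the form $\int\nabla f\cdot\nabla\bar g\,d\pi$ on $C_0^\infty$. The comparison criterion is

$$\lambda(C)=\sup\{\operatorname{Re}\mu:\ \mu\ne0\text{ is in the spectrum of }L_C\}.$$

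The assumptions are those of HHS.

(A1) $\quad C,\nabla U\in L^1(\pi)\cap L^l_{\rm loc}(\pi)$ for some $l>d$, and $\int C\cdot\nabla f\,d\pi=0$ for all $f\in C_0^\infty$.

(A2) $\quad\lambda(0)<0$.

If $d=1$, then (A1) makes $C\pi$ an integrable constant, so $C=0$ and there is nothing to prove. We therefore take $d\ge2$, so that $C,\nabla U\in L^2_{\rm loc}(\pi)$.

As in HHS, the semigroup is the one constructed by Stannat (1999). We use the following facts from his Theorem 1.5, Remark 1.7 and Proposition 1.10; see also Section 2.1 of Lee, Stannat and Trutnau (2022). Under (A1), $T(t)$ is a strongly continuous Markov semigroup, $\pi$ is invariant, and $L_C^*=L_{-C}$. Moreover, every bounded real $f\in D(L_C)$ belongs to $D(\varepsilon)$, and

$$-\langle L_Cf,v\rangle=\varepsilon(f,v)-\int (C\cdot\nabla f)\,v\,d\pi\tag{2}$$

for every bounded real $v\in D(\varepsilon)$ with compact support.

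The semigroup fixes the constants and preserves $H=\{f\in L^2(\pi):\int f\,d\pi=0\}$. From now on, operator norms are taken on $H$. The $L^2$ decay exponent is

$$\omega(C)=\inf_{t>0}\,t^{-1}\log\|T(t)\|.$$

If $\operatorname{Re}z>\omega(C)$, then $\int_0^\infty e^{-zt}T(t)\,dt$ converges and inverts $z-L_C$ on $H$ [Engel and Nagel (2000), Theorem II.1.10 and Proposition IV.2.2]. Hence

$$\lambda(C)\le\omega(C).\tag{3}$$

Section 2 contains the theorem and its proof. Section 3 records two consequences for convergence rates, and Section 4 discusses the method.

**2. Comparison of spectral gaps.** Suppose that $\lambda(0)$ is in the discrete spectrum of $L$, that is, it is an isolated eigenvalue of finite multiplicity. We then denote its eigenspace by $\mathbf M\subset H$. Put $C_\pm=L_{\pm C}-L$, with domain $D(L_{\pm C})\cap D(L)$. A subspace is invariant under $C_\pm$ if it lies in this domain and is mapped into itself.

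THEOREM 1. *Under* (A1) *and* (A2), $\lambda(C)\le\omega(C)\le\lambda(0)$. *If $\lambda(0)$ is in the discrete spectrum of $L$, then the following are equivalent:*

(a) $\lambda(C)=\lambda(0)$;

(b) $\omega(C)=\lambda(0)$;

(c) *$\mathbf M$ has a nonzero subspace invariant under $C_+$;*

(d) *$L_C$ has an eigenvalue with real part $\lambda(0)$;*

(e) *$\mathbf M$ has a nonzero subspace invariant under $C_-$.*

Theorem 1 of HHS consists of the inequality $\lambda(C)\le\lambda(0)$ and the equivalence of (a) with "(c) or (e)." The implications from (a) to (c) and to (d) are conjectured in the remark following their proof.

The diffusion enters through the energy identity

$$f\in D(\varepsilon)\quad\text{and}\quad\operatorname{Re}\langle L_Cf,f\rangle=-\varepsilon(f,f)\qquad\text{for all }f\in D(L_C).\tag{4}$$

With "$\le$" in place of "$=$," this is the inequality that HHS quote from Stannat [(1999), page 124]. That inequality suffices for everything below except the easy implication from (c) to (d). Equality expresses the antisymmetry of $C\cdot\nabla$, which HHS take for granted at the corresponding step. For completeness we verify (4) at the end of this section.

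We begin with the inequality. If $\lambda(0)$ is in the discrete spectrum, let $P$ be the orthogonal projection onto $\mathbf M$, and choose $\delta>0$ so that the rest of the spectrum of $L$ in $H$ lies in $(-\infty,\lambda(0)-\delta]$. Otherwise put $P=0$ and $\delta=0$. In either case the spectral theorem for $L$ gives

$$\varepsilon(f,f)+\lambda(0)\|f\|^2\ge\delta\|f-Pf\|^2,\qquad f\in D(\varepsilon)\cap H.$$

Set $S(t)=e^{-\lambda(0)t}T(t)$ on $H$. For $f\in D(L_C)\cap H$ and $u=S(t)f$, (4) yields

$$\frac{d}{dt}\|u\|^2=-2\bigl(\varepsilon(u,u)+\lambda(0)\|u\|^2\bigr)\le-2\delta\|u-Pu\|^2 .$$

Integrating and extending by density, we obtain

$$\|S(t)f\|^2+2\delta\int_0^t\|(I-P)S(s)f\|^2\,ds\le\|f\|^2,\qquad f\in H.\tag{5}$$

Thus $S(t)$ is a contraction, and (3) gives $\lambda(C)\le\omega(C)\le\lambda(0)$.

From here on, $\lambda(0)$ is in the discrete spectrum, so $\delta>0$. The next lemma reduces the decay of $S$ on $H$ to its decay on $\mathbf M$.

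LEMMA 2. *For all $t,\tau>0$,*

$$\|S(t+\tau)\|\le\|S(\tau)P\|+(2\delta t)^{-1/2}.$$

PROOF. Let $f\in H$ with $\|f\|=1$. By (5), there is $s\in[0,t]$ such that $g=S(s)f$ satisfies $\|g-Pg\|^2\le1/(2\delta t)$. Since $S$ is contractive, $\|g\|\le1$ and

$$\|S(t+\tau)f\|\le\|S(\tau)g\|\le\|S(\tau)Pg\|+\|g-Pg\|\le\|S(\tau)P\|+(2\delta t)^{-1/2}.\qquad\square$$

PROOF OF THEOREM 1. The inequalities already proved show that (a) implies (b), and that (d) implies (a).

Assume (b). Then $\|S(t)\|=1$ for all $t>0$. Letting $t\to\infty$ in Lemma 2 gives $\|S(\tau)P\|=1$ for all $\tau>0$. Since $\mathbf M$ is finite dimensional, the sets

$$K_\tau=\{f\in\mathbf M:\ \|f\|=\|S(\tau)f\|=1\}$$

are nonempty and compact. They decrease as $\tau$ increases, so they have a common point $f$. For this $f$ the integral in (5) vanishes, and hence $S(s)f\in\mathbf M$ for all $s\ge0$.

The span $V$ of this orbit is a nonzero subspace of $\mathbf M$ preserved by $T(t)$. A continuous semigroup on a finite-dimensional space is differentiable, so $V\subset D(L_C)$ and $L_CV\subset V$. Since $L=\lambda(0)I$ on $V$, (c) follows.

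Assume (c). Then $L_C=\lambda(0)I+C_+$ maps a nonzero subspace of $\mathbf M$ into itself, so $L_Cf=\mu f$ for some $\mu\in\mathbb C$ and some unit vector $f\in\mathbf M$. By (4), $\operatorname{Re}\mu=-\varepsilon(f,f)=\lambda(0)$. This is (d).

Thus (a)–(d) are equivalent. Finally, (e) is condition (c) for the drift $-C$, and $\lambda(-C)=\lambda(C)$ because $L_{-C}=L_C^*$. So (e) is also equivalent to (a). $\square$

PROOF OF (4). Since $L_C$ is a real operator, we may take $f$ real. Suppose first that $f$ is bounded. Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_0^\infty$ equals $1$ near the origin. As $C\in L^2_{\rm loc}(\pi)$, the relation $\int C\cdot\nabla w\,d\pi=0$ extends from $C_0^\infty$ to all compactly supported $w\in D(\varepsilon)$. Using it with $w=\chi_nf^2$, and (2) with $v=\chi_nf$, we get

$$-\int\chi_nf\,L_Cf\,d\pi=\int\chi_n|\nabla f|^2\,d\pi+\int\Bigl(f\nabla f+\tfrac12f^2C\Bigr)\cdot\nabla\chi_n\,d\pi .$$

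The last integral is $O(1/n)$, because $f\nabla f$ and $f^2C$ are in $L^1(\pi)$. Letting $n\to\infty$ gives (4).

For general $f$, let $h_k$ be the truncation of $(I-L_C)f$ at $\pm k$, and put $f_k=(I-L_C)^{-1}h_k$. Each $f_k$ is bounded because the semigroup is Markov. Also $f_k\to f$ and $L_Cf_k=f_k-h_k\to L_Cf$ in $L^2(\pi)$. The bounded case, applied to $f_k-f_j$, shows that $\{f_k\}$ is Cauchy for $\varepsilon$. Since $\varepsilon$ is closed, (4) passes to the limit. $\square$

REMARK. It makes no difference whether the subspaces in (c) and (e) are real or complex. The operators are real, so the real and imaginary parts of the elements of an invariant complex subspace span an invariant real one. Conversely, an invariant real subspace can be complexified.

**3. Consequences for convergence rates.** Nothing in this section is needed for Theorem 1. We first note that Lemma 2 bounds the gain in terms of the orbits starting in $\mathbf M$.

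COROLLARY 3. *Assume* (A1) *and* (A2), *and let $\lambda(0)$ be in the discrete spectrum of $L$. If* (c) *fails, then $\theta=\|S(\tau)P\|<1$ for some $\tau>0$. For any such $\tau$,*

$$\lambda(C)\le\omega(C)\le\lambda(0)-\frac{\delta(1-\theta)^3}{4+2\delta\tau}.$$

PROOF. We showed above that (c) holds if $\|S(\tau)P\|=1$ for all $\tau$. This gives the first assertion. For the second, take $t=2/(\delta(1-\theta)^2)$ in Lemma 2. Then $\|S(t+\tau)\|\le(1+\theta)/2\le e^{-(1-\theta)/2}$, and so

$$\omega(C)-\lambda(0)\le-\frac{1-\theta}{2(t+\tau)}\le-\frac{\delta(1-\theta)^3}{4+2\delta\tau}.\qquad\square$$

REMARK. The exponent $\omega(C)$ also controls convergence in variational norm. Suppose that $X(1)$ has a density $h\in L^2(\pi)$ with respect to $\pi$. Then $X(1+t)$ has density $T(t)^*h$, and

$$\int|T(t)^*h-1|\,d\pi\le\|T(t)\|\,\|h-1\|.$$

For locally bounded $C$ and $\nabla U$, HHS show in the proof of their Theorem 4 that $\|h\|$ is locally bounded in the starting point. So in the situation of Corollary 3, the exponent in variational norm is strictly below $\lambda(0)$. No spectral mapping theorem is needed to reach this conclusion.

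**4. Discussion and related problems.** The proof that (a) implies (c) uses only the bound (3), the estimate (5) and the compactness of the unit sphere of $\mathbf M$. It requires no classification of the spectrum of $L_C$, no weak limits and no adjoint. The adjoint appears only to translate (c) into (e). The same proof therefore applies to any strongly continuous semigroup on a Hilbert space that satisfies (5) with $\delta>0$ and $P$ of finite rank.

Two questions are not addressed here. The first is how to estimate the number $\theta$ in Corollary 3 from the coefficients $U$ and $C$. The second is what replaces condition (c) when $\lambda(0)$ lies in the essential spectrum of $L$. In that case (5) is no longer available with both $\delta>0$ and $P$ of finite rank from the spectral theorem, and a different argument seems necessary.
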